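\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\heading}[2]{\vspace{0.3in}\begin{center}#1.\ {\it #2}\end{center}
\nopagebreak\setcounter{equation}{0}\renewcommand{\theequation}{#1.\arabic{equation}}}
\newenvironment{result}[1]{\par\medskip{\sc #1}.\ \itshape}{\par\medskip}
\newcommand{\finish}{\hfill$\square$\par\medskip}

\begin{document}

\begin{center}
{\large A SHORT PROOF OF THE DECOMPOSITION THEOREM\\ FOR LIE POWERS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\sc Abstract}
\end{center}

\noindent
{\small Let $V$ be a module for a group $G$ over a field of prime
characteristic $p$, with tensor powers $T^r(V)$ and Lie powers $L^r(V)$.
A theorem of Bryant and Schocker provides direct summands $B_r$ of $T^r(V)$,
lying inside $L^r(V)$, such that
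$$L^{p^mk}(V)=\bigoplus_{i=0}^{m}L^{p^{m-i}}(B_{p^ik})$$
for all $m\geq 0$ and all $k$ prime to $p$. We give a short proof that needs
only linear algebra and the Poincar\'e--Birkhoff--Witt Theorem. A commutator
twisted by a root of unity splits off the subalgebra generated by the Lie
elements of degree divisible by $k$. A triangular system of projections then
yields the $B_r$, one degree at a time.\par}

\heading{1}{Introduction}

\noindent
Let $V$ be a module for a group $G$ over a field $F$. The group acts by
automorphisms on the tensor algebra $T(V)$, and it preserves the free Lie
algebra $L(V)\subseteq T(V)$. The homogeneous components $T^r(V)$ and $L^r(V)$
are therefore $FG$-modules, the tensor powers and the Lie powers of $V$.

Suppose that $F$ has prime characteristic $p$. If $p\nmid r$ then $L^r(V)$
splits off from $T^r(V)$, a fact used by Donkin and Erdmann \cite{DE} to
describe it for the general linear group. Bryant and St\"ohr \cite{BSt} went on
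to treat $r=p$, and Erdmann and Schocker \cite{ES} treated $r=pk$ with
$p\nmid k$. The general case was reduced to degrees which are powers of $p$ by
the Decomposition Theorem of Bryant and Schocker \cite{BS}. This asserts that
one can choose submodules $B_r\subseteq L^r(V)$, each a direct summand of the
corresponding $T^r(V)$, so that
$$L^{p^mk}(V)=L^{p^m}(B_k)\oplus L^{p^{m-1}}(B_{pk})\oplus\cdots\oplus L^1(B_{p^mk})$$
for all $m\geq 0$ and all $k$ prime to $p$. The terms on the right are subspaces
of $L^{p^mk}(V)$, as explained in \S2.

The proof in \cite{BS} uses primitive idempotents of the modular descent
algebra, a formula of Garsia and Reutenauer, the injectivity of tensor space
over the Schur algebra, the Shirshov--Witt Theorem and Lazard elimination. Li,
Lei and Wu \cite{LLW} later obtained more general decompositions in the
functorial setting of Selick and Wu \cite{SW}. They develop a theory of
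projective summands of tensor power functors, decompose $T(V)$ as a coalgebra
into blocks, and show that certain Hopf subalgebras are natural coalgebra
summands.

The proof given here uses none of this machinery. Its only input is the
Poincar\'e--Birkhoff--Witt (PBW) Theorem, which is recalled in \S2 together
with an elementary lemma on complements. Fix $k$, let $Q$ be the sum of the Lie
powers of degree divisible by $k$, and let $H$ be the associative algebra
generated by $Q$. In \S3 we write down a complement to $H$ in $T(V)$ which is a
left $H$-module and is natural in $V$.

In \S4 we choose $B_1,B_2,\dots$ in turn so that $H$ is the direct sum of the
products $B_{\lambda_1}B_{\lambda_2}\cdots B_{\lambda_l}$ with
$\lambda_1\geq\cdots\geq\lambda_l$. The point of the proof is that the obvious
projections onto these products are triangular for the lexicographic order.
This one observation shows both that the sum is direct and that it splits off
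from the tensor power. It takes the place of the structure theory of free Lie
subalgebras and of all appeals to injectivity. The PBW Theorem then converts the
decomposition of $H$ into the required decomposition of $Q$.

Several ideas are borrowed. Working with $Q$, and finding $B_n$ as a complement
to the Lie powers of the earlier $B_d$, follows \cite{BS}. Naturality in $V$ is
the point of view of \cite{SW} and \cite{LLW}. The closest earlier result to
Theorem 3.2 is \cite[Theorem 1.1]{LLW}, which shows in particular that $H$ is a
natural coalgebra summand in characteristic $p$; we neither use nor recover the
coalgebra statement. The operator $f$ of \S3 is the $q$-bracketing behind the
$(1-q)$-transform of Krob, Leclerc and Thibon \cite{KLT}, studied at roots of
unity by Krob and Thibon \cite{KT}. To the author's recollection, a convolution
form of the same operator also underlies the block decomposition of \cite{LLW}.
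The decomposition of $H$ is a linear analogue of the factorisation of words into
decreasing products of Hall words \cite[Chapter 4]{Re}. Finally, the proof needs
no restriction on $\dim V$; Lie powers of modules of arbitrary dimension were
considered earlier by Bryant \cite{Br}.

\heading{2}{Preliminaries}

\noindent
Throughout, $F$ is a field and $V$ ranges over all vector spaces over $F$. We
abbreviate $T(V)$, $T^n(V)$, $L(V)$ and $L^n(V)$ to $T$, $T^n$, $L$ and $L^n$.
Associative subalgebras contain $1$, and maps are written on the left. For
subspaces $A$ and $A'$ of $T$, the span of all products $aa'$ is denoted by
$AA'$. If $A\subseteq T^r$ and $A'\subseteq T^s$, then $AA'$ is
$A\otimes A'$ under the identification $T^{r+s}=T^r\otimes T^s$.

In particular, a subspace $B$ of $L^d$ generates an associative subalgebra which
we identify with $T(B)$, and a Lie subalgebra which we identify with $L(B)$.
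Thus $T^c(B)=B\cdots B$, with $c$ factors, and
$L^c(B)\subseteq T^c(B)\cap L^{cd}$.

Let $P$ be a Lie subalgebra of $L$ with a totally ordered basis. An
{\it ordered monomial\/} of length $l\geq 0$ is a product $a_1\cdots a_l$ of
basis elements with $a_1\leq\cdots\leq a_l$. Since $T$ is the enveloping algebra
of $L$, the PBW Theorem \cite[Chapter V]{Ja} gives the following two facts.
\begin{itemize}
\item[(P1)] The ordered monomials form a basis of the associative subalgebra of
$T$ generated by $P$.
\item[(P2)] Rearranging the factors of an ordered monomial changes it by a
linear combination of shorter ordered monomials.
\end{itemize}

A linear map $g:V\to V'$ induces an algebra homomorphism $T(g):T(V)\to T(V')$. A
{\it natural subspace\/} $X$ is a choice of subspace $X(V)\subseteq T(V)$ for
every $V$ such that $T(g)X(V)\subseteq X(V')$ for every $g$. A {\it natural
map\/} on $T$, or on $T^n$, is a choice of linear endomorphism for every $V$,
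commuting with all the $T(g)$. Statements about such subspaces and maps are
understood to hold for every $V$.

Sums, products and Lie products of natural subspaces are natural. So are sums,
composites, tensor products, images and kernels of natural maps, and so are the
projections belonging to a direct decomposition into natural subspaces. If $V$
is an $FG$-module then $X(V)$ is a submodule of $T(V)$ for every natural
subspace $X$.

\begin{result}{Lemma 2.1}
Let $X$ and $Y$ be natural subspaces of $T^n$ with $X+Y=T^n$. If $X$ has a
natural complement in $T^n$, then it has one which is contained in $Y$.
\end{result}

{\it Proof}. Let $V_0$ have basis $x_1,\dots,x_n$, and write
$$x_1\cdots x_n=a+b,\qquad a\in X(V_0),\quad b\in Y(V_0).$$
Let $\delta_i$ be the endomorphism of $T^n(V_0)$ induced by sending $x_i$ to $0$
and fixing the other $x_j$. Then $\delta=(1-\delta_1)\cdots(1-\delta_n)$ fixes
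the words in which every $x_i$ occurs and kills the other words. It also
preserves $X(V_0)$ and $Y(V_0)$. After applying $\delta$ to the equation, we may
therefore assume that
$b=\sum_{\sigma}c_\sigma x_{\sigma(1)}\cdots x_{\sigma(n)}$, where $\sigma$ runs
over ${\rm Sym}(n)$ and $c_\sigma\in F$. Define a natural map $\gamma$ on $T^n$
by
$$\gamma(v_1\cdots v_n)=\sum_\sigma c_\sigma v_{\sigma(1)}\cdots v_{\sigma(n)}
\qquad(v_1,\dots,v_n\in V).$$
The substitution $x_i\mapsto v_i$ shows that $\gamma(T^n)\subseteq Y$ and that
$\gamma(t)\equiv t$ modulo $X$ for all $t\in T^n$. Hence $\gamma$ carries a
natural complement to $X$ onto a natural complement contained in $Y$. \finish

\heading{3}{A splitting of the tensor algebra}

\noindent
Fix a positive integer $k$ which is non-zero in $F$. Put $Q_n=L^n$ if $k\mid n$,
and $Q_n=0$ otherwise. Then $Q=\bigoplus_{n\geq1}Q_n$ is a Lie subalgebra of
$L$. Let $H=\bigoplus_{n\geq 0}H_n$ be the associative subalgebra of $T$ that it
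generates. Both $Q$ and $H$ are natural.

Suppose for the moment that $F$ contains a primitive $k$th root of unity
$\zeta$. As $T$ is a free associative algebra, the rule
$$a\circ v=av-\zeta va\qquad(a\in T,\ v\in V)$$
extends uniquely to a right action $\circ$ of the algebra $T$ on the vector
space $T$.

\begin{result}{Lemma 3.1}
If $a\in T$ and $b\in L^n$ then $a\circ b=ab-\zeta^nba$.
\end{result}

{\it Proof}. For $n=1$ this is the definition. If the formula holds for
$b\in L^r$ and for $c\in L^s$, then
$$(a\circ b)\circ c=abc-\zeta^r bac-\zeta^s cab+\zeta^{r+s}cba.$$
Subtracting the same expression with $b$ and $c$ interchanged gives
$a\circ[b,c]=a[b,c]-\zeta^{r+s}[b,c]a$. The lemma follows by induction on $n$.
\finish

We return to an arbitrary field $F$ in which $k\neq0$.

\begin{result}{Theorem 3.2}
There is a natural graded subspace $M=\bigoplus_{n\geq 0} M_n$ of $T$ such that
$T=H\oplus M$ and $HM\subseteq M$.
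\end{result}

{\it Proof}. First let $\zeta\in F$, as above. Define a natural,
degree-preserving map $f$ on $T$ by $f(t)=1\circ t$, and put
$$M=H\,f(T^1\oplus T^2\oplus\cdots).$$
This subspace is natural and graded, and $HM\subseteq M$.

Order a homogeneous basis of $L$ so that the elements lying in $Q$ come first.
Each ordered monomial is uniquely of the form $uw$, where $u$ is an ordered
monomial with all its factors in $Q$, and $w$ is one with no factor in $Q$. By
(P1), the $uw$ form a basis of $T$ and the $u$ form a basis of $H$.

For $b\in Q_n$ and $t\in T$, Lemma 3.1 gives
$f(bt)=(1\circ b)\circ t=(1-\zeta^n)\,b\circ t=0$. Thus $f(uw)=0$ unless $u=1$,
and so $M$ is spanned by the elements $uf(w)$ with $w\neq1$.

Let the factors of $w$ have degrees $n_1,\dots,n_l$. By Lemma 3.1 again, $f(w)$
is a linear combination of rearrangements of $w$, with coefficients adding up to
$c_w=\prod_i(1-\zeta^{n_i})$. No $n_i$ is divisible by $k$, so $c_w\neq 0$. By
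(P2),
$$uf(w)=c_w\,uw+(\mbox{a linear combination of shorter ordered monomials}).$$
Consequently the elements $uf(w)$ form a basis of $T$. Those with $w=1$ span $H$
and the rest span $M$. Hence $T=H\oplus M$.

For general $F$, let $E=F(\zeta)$ and choose an $F$-linear map $\tau:E\to F$
with $\tau(1)=1$. The case just proved, applied to $E\otimes V$, gives a
projection $\rho_E$ of $E\otimes T$ onto $E\otimes H$. Define
$\rho(t)=(\tau\otimes1)\rho_E(1\otimes t)$ for $t\in T$. Then $\rho$ is a
natural, degree-preserving projection of $T$ onto $H$, and $\rho(ht)=h\rho(t)$
for $h\in H$. Take $M=\ker\rho$. \finish

\heading{4}{The Decomposition Theorem}

\noindent
We keep $k$, $Q$, $H$ and $M$ as in \S3, and write $\rho$ for the projection
onto $H$ along $M$. The notation $\lambda\vdash n$ means that
$\lambda=(\lambda_1,\dots,\lambda_l)$ is a partition of $n$, with
$\lambda_1\geq\cdots\geq\lambda_l\geq1$. Partitions of $n$ are ordered
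lexicographically: $\mu<\lambda$ if $\mu_i<\lambda_i$ at the first place $i$
where they differ. Given subspaces $B_d\subseteq Q_d$, we write
$$B_\lambda=B_{\lambda_1}B_{\lambda_2}\cdots B_{\lambda_l}\subseteq H,$$
with $B_\lambda=F$ for the empty partition. We shall choose the $B_d$ so that
\begin{equation}\label{split}
T^d=M_d\oplus\bigoplus_{\lambda\vdash d}B_\lambda .
\end{equation}
This holds trivially for $d=0$. The following proposition allows us to pass from
one degree to the next.

\begin{result}{Proposition 4.1}
Let $n\geq1$. Suppose that natural subspaces $B_d\subseteq Q_d$ are given for
$1\leq d<n$, and that \eqref{split} holds for all $d<n$. Then the sum
$$X_n=M_n+\sum_{\lambda\vdash n,\ \lambda\neq(n)}B_\lambda$$
is direct, and $X_n$ has a natural complement in $T^n$.
\end{result}

{\it Proof}. For $1\leq d<n$, define $X_d$ in the same way. Then \eqref{split}
gives $T^d=X_d\oplus B_d$. Let $\beta_d$ be the projection onto $B_d$ along
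$X_d$. We first show that, for $d<n$ and $N\geq d$,
\begin{equation}\label{cut}
B_\mu\subseteq X_d\,T^{N-d}\quad
\mbox{whenever $\mu\vdash N$ has all its parts less than $d$.}
\end{equation}
Take the largest $j$ with $\mu_1+\cdots+\mu_j\leq d$, so that $j\geq1$, and put
$e=d-(\mu_1+\cdots+\mu_j)$. Either $e=0$ or $e<\mu_{j+1}\leq\mu_j$. Cutting each
tensor after its $d$th place, and applying \eqref{split} in degree $e$, we find
that
$$B_\mu\ \subseteq\ B_{\mu_1}\cdots B_{\mu_j}\,T^e\,T^{N-d}
\ =\ B_{\mu_1}\cdots B_{\mu_j}\Bigl(M_e+\sum_{\nu\vdash e}B_\nu\Bigr)T^{N-d}.$$
Here $B_{\mu_1}\cdots B_{\mu_j}M_e\subseteq M_d$, because $HM\subseteq M$. Also,
since $e<\mu_j$, the sequence $\mu_1,\dots,\mu_j$ followed by the parts of $\nu$
is a partition of $d$, and it is not $(d)$. This proves \eqref{cut}.

For the rest of the proof, $\lambda$ and $\mu$ denote partitions of $n$ other
than $(n)$. The map
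$$\beta_\lambda=\beta_{\lambda_1}\otimes\cdots\otimes\beta_{\lambda_l}$$
is a natural projection of $T^n$ onto $B_\lambda$. We claim that
\begin{equation}\label{tri}
\beta_\lambda(B_\mu)=0\quad\mbox{if $\mu<\lambda$.}
\end{equation}
Indeed, let $i$ be the first place where $\mu$ and $\lambda$ differ. Applying
\eqref{cut} to $(\mu_i,\mu_{i+1},\dots)$ with $d=\lambda_i$ gives
$$B_\mu\subseteq T^{\lambda_1}\cdots T^{\lambda_{i-1}}\,X_{\lambda_i}\,
T^{\lambda_{i+1}}\cdots T^{\lambda_l},$$
and this space is killed by the $i$th tensor factor of $\beta_\lambda$.

Put $Z=\sum_\lambda B_\lambda$. By \eqref{tri}, $\beta_\lambda$ is the identity
on $B_\lambda$ and zero on $\sum_{\mu<\lambda}B_\mu$, so the sum $Z$ is direct.
As $Z\subseteq H$, the sum defining $X_n$ is direct too.

Let $\varepsilon$ be the natural map on $T^n$ obtained by applying first $\rho$
and then all the maps $1-\beta_\lambda$, in decreasing order of $\lambda$. Each
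of these maps is congruent to the identity modulo $X_n$, and hence so is
$\varepsilon$. On the other hand $\rho(X_n)=Z$, and by \eqref{tri} the map
$1-\beta_\lambda$ sends $\sum_{\mu\leq\lambda}B_\mu$ to
$\sum_{\mu<\lambda}B_\mu$. Thus $\varepsilon(X_n)=0$. It follows that
$T^n=X_n\oplus\varepsilon(T^n)$. \finish

Here is the statement that we shall prove by induction.

\begin{result}{Theorem 4.2}
Let $F$ be a field and $k$ a positive integer which is non-zero in $F$. There
are natural subspaces $B_n\subseteq Q_n$ such that, for every $n\geq1$,
\begin{equation}\label{main}
T^n=M_n\oplus\bigoplus_{\lambda\vdash n}B_\lambda
\qquad\mbox{and}\qquad
Q_n=\bigoplus_{d\mid n}L^{n/d}(B_d).
\end{equation}
\end{result}

We first record its consequences for modules. They are Theorems 4.3 and 4.4 of
\cite{BS}, where $V$ is taken to be finite-dimensional.

\begin{result}{Theorem 4.3}
With $F$ and $k$ as in Theorem {\rm 4.2}, let $G$ be any group and $V$ any
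$FG$-module. There are $FG$-direct summands $B_{sk}$ of $T^{sk}(V)$, for
$s\geq 1$, with $B_{sk}\subseteq L^{sk}(V)$ and
$$L^{sk}(V)=\bigoplus_{c\mid s}L^{s/c}(B_{ck}).$$
\end{result}

{\it Proof}. Evaluate \eqref{main} at $V$, with $n=sk$. Every term is natural,
and so is an $FG$-submodule. The first equation exhibits $B_n=B_{(n)}$ as a
direct summand of $T^n(V)$. The second is the required formula, since
$B_d\subseteq Q_d=0$ when $k\nmid d$. \finish

\begin{result}{Theorem 4.4 (Decomposition Theorem)}
Suppose that $F$ has prime characteristic $p$, and let $G$ be any group and $V$
any $FG$-module. There are $FG$-direct summands $B_r$ of $T^r(V)$, for
$r\geq1$, with $B_r\subseteq L^r(V)$, such that
$$L^{p^mk}(V)=L^{p^m}(B_k)\oplus L^{p^{m-1}}(B_{pk})\oplus\cdots\oplus L^1(B_{p^mk})$$
for all $m\geq0$ and all $k$ prime to $p$.
\end{result}

{\it Proof}. Each $r$ is uniquely of the form $p^ik$ with $p\nmid k$. Let $B_r$
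be the module supplied by Theorem 4.3 for this $k$. The formula is then the case
$s=p^m$ of that theorem. \finish

{\it Proof of Theorem\/} 4.2. Let $n\geq 1$, and suppose that $B_1,\dots,B_{n-1}$
have been chosen so that \eqref{main} holds in all degrees less than $n$. By
Proposition 4.1,
$$X_n=M_n\oplus Z,\qquad\mbox{where}\quad
Z=\bigoplus_{\lambda\vdash n,\ \lambda\neq(n)}B_\lambda,$$
and $X_n$ has a natural complement. For a proper divisor $d$ of $n$, the space
$L^{n/d}(B_d)$ lies in $Q_n$ and in the summand $B_{(d,\dots,d)}$ of $Z$. We
therefore have a direct sum
$$C=\bigoplus_{d\mid n,\ d<n}L^{n/d}(B_d)\ \subseteq\ Z\cap Q_n.$$
We claim that
\begin{equation}\label{pbw}
X_n+Q_n=T^n\qquad\mbox{and}\qquad X_n\cap Q_n=C.
\end{equation}

To check this, fix $V$ and take any vector space complement $D$ to $C$ in $Q_n$.
For each $d<n$, choose a basis of every $L^c(B_d)$ with $cd\leq n$, and say that
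the chosen elements have {\it type\/} $d$. Choose also a basis of $D$, and give
its elements type $n$. By the inductive hypothesis and the equation
$Q_n=C\oplus D$, all these elements together form a basis of
$Q_1\oplus\cdots\oplus Q_n$. Order them so that larger types come first. By (P1)
for $Q$, their ordered monomials of degree $n$ form a basis of $H_n$.

The monomials in this basis with a factor of type $n$ are just the basis
elements of $D$. The others are the products $u_{n-1}\cdots u_2u_1$ of degree
$n$ in which each $u_d$ is an ordered monomial in elements of type $d$. By (P1)
for $L(B_d)$, the monomials $u_d$ of degree $cd\leq n$ span $T^c(B_d)$. So these
products span
$$\sum_{c_1+2c_2+\cdots+(n-1)c_{n-1}=n}
T^{c_{n-1}}(B_{n-1})\cdots T^{c_2}(B_2)\,T^{c_1}(B_1)\ =\ Z.$$
Hence $H_n=Z\oplus D$, and so $T^n=X_n\oplus D$. Since $Q_n=C\oplus D$ and
$C\subseteq X_n$, this proves \eqref{pbw}.

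Lemma 2.1 now provides a natural subspace $B_n\subseteq Q_n$ with
$T^n=X_n\oplus B_n$, which is the first equation of \eqref{main}. Intersecting
with $Q_n$ and using \eqref{pbw} gives $Q_n=C\oplus B_n$, which is the second.
\finish

\renewcommand{\refname}{\normalsize\normalfont\itshape\hfil References\hfil}
\begin{thebibliography}{99}

\bibitem{Br} {\sc R. M. Bryant}, `Lie powers of infinite-dimensional modules',
{\it Beitr\"age Algebra Geom.} 50 (2009) 179--193.

\bibitem{BS} {\sc R. M. Bryant} and {\sc M. Schocker}, `The decomposition of Lie
powers', {\it Proc.\ London Math.\ Soc.} (3) 93 (2006) 175--196;
arXiv:math/0505325.

\bibitem{BSt} {\sc R. M. Bryant} and {\sc R. St\"ohr}, `Lie powers in prime
degree', {\it Quart.\ J. Math.} 56 (2005) 473--489.

\bibitem{DE} {\sc S. Donkin} and {\sc K. Erdmann}, `Tilting modules, symmetric
functions, and the module structure of the free Lie algebra', {\it J. Algebra\/}
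203 (1998) 69--90.

\bibitem{ES} {\sc K. Erdmann} and {\sc M. Schocker}, `Modular Lie powers and the
Solomon descent algebra', {\it Math.\ Z.} 253 (2006) 295--313.

\bibitem{Ja} {\sc N. Jacobson}, {\it Lie algebras\/} (Interscience, New York,
1962).

\bibitem{KLT} {\sc D. Krob, B. Leclerc} and {\sc J.-Y. Thibon}, `Noncommutative
symmetric functions II: transformations of alphabets', {\it Internat.\ J.
Algebra Comput.} 7 (1997) 181--264.

\bibitem{KT} {\sc D. Krob} and {\sc J.-Y. Thibon}, `Higher order peak algebras',
arXiv:math/0411407.

\bibitem{LLW} {\sc J. Li, F. Lei} and {\sc J. Wu}, `Module structure on Lie
powers and natural coalgebra-split sub Hopf algebras of tensor algebras',
arXiv:1002.0434.

\bibitem{Re} {\sc C. Reutenauer}, {\it Free Lie algebras\/} (Clarendon Press,
Oxford, 1993).

\bibitem{SW} {\sc P. Selick} and {\sc J. Wu}, `On natural coalgebra
decompositions of tensor algebras and loop suspensions', {\it Mem.\ Amer.\
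Math.\ Soc.} 148 (2000), no.\ 701.

\end{thebibliography}

\end{document}
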